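\documentclass[11pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\kk{\Bbbk}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\OO{\mathbb{O}}
\newcommand\one{\mathbf{1}}
\newcommand\B{\mathbf{B}}
\newcommand\bb{\mathbf{b}}
\newcommand\bi{\mathbf{i}}
\newcommand\bj{\mathbf{j}}
\newcommand\bv{\mathbf{v}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cV{\mathcal{V}}
\newcommand\fS{\mathfrak{S}}
\newcommand\up{{\uparrow}}
\newcommand\down{{\downarrow}}
\newcommand\eps{\varepsilon}
\newcommand\Heis[1]{\mathcal{H}\mathit{eis}_{#1}(A)}
\newcommand\Laurent[1]{(\!(#1)\!)}
\newcommand\diag[1]{\begin{tikzpicture}[baseline={([yshift=-0.5ex]current bounding box.center)}]#1\end{tikzpicture}}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
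\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\setenumerate[1]{label=\textup{(\alph*)}}

\begin{document}

\title[The basis theorem for Frobenius Heisenberg categories]{A short proof of the basis theorem for Frobenius Heisenberg categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the basis theorem of Brundan, Savage and Webster for Frobenius Heisenberg categories, for every symmetric graded Frobenius superalgebra and every central charge. We let the category act on a product of level one module categories whose parameters are infinitely far apart. The existence of this action comes down to the invertibility of a Cauchy--Vandermonde matrix, and linear independence is read off from leading terms.
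\end{abstract}

\subjclass[2020]{Primary 18M05; Secondary 17B10, 18M30}
\keywords{Heisenberg category, Frobenius algebra, basis theorem, Cauchy matrix}

\maketitle

\section{Introduction}

Let $\kk$ be a field of characteristic zero (but see Remark~\ref{field}). The \emph{Frobenius Heisenberg category} $\Heis{k}$ is a monoidal supercategory of string diagrams, attached to a symmetric graded Frobenius superalgebra $A$ and an integer $k$. Khovanov \cite{Kho14} defined it for $A=\kk$ and $k=-1$, and the general definition was reached in \cite{CL12,RS17,MS18,Bru18,Sav19}. Its basis theorem says that each morphism space is a free module over a free supercommutative algebra of bubbles, with a basis of reduced diagrams decorated by dots and elements of $A$. For $A=\kk$ this is due to \cite{Kho14,MS18,BCNR17}. The general case, which includes conjectures from \cite{CL12,RS17}, is a theorem of Brundan, Savage and Webster \cite[Th.~7.2]{BSW21}.

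The hard part is linear independence, because the obvious module categories do not detect all of the bubbles \cite[Rem.~8.11]{RS17}. Following \cite{Web16,BSW23}, the proof in \cite{BSW21} uses the tensor product of a highest weight and a lowest weight module category. To form it, one constructs a categorical comultiplication on $\Heis{k}$. The images of the cups and caps involve new morphisms called internal bubbles, and checking the relations takes seven preparatory lemmas and a long further calculation \cite[\S5]{BSW21}. The braid relation alone has eighteen mixed matrix entries \cite[Th.~4.3]{BSW21}. One then needs cyclotomic wreath product algebras of arbitrary level, together with their bases, their Heisenberg actions and the spectra of their dots.

In this article we prove the same theorem (Theorem~\ref{basis}) without these computations and with no cyclotomic algebra beyond level one. We take a product of categories of modules over the ordinary wreath products $A^{\otimes n}\rtimes\fS_n$ and of their opposites, and we shift the dot on the $i$-th factor by $i\hbar^{-1}$, where $\hbar$ is a formal variable. Three things then happen.
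\begin{itemize}
\item To define an action, it is enough to invert one matrix of morphisms, and hence to invert its leading term in $\hbar$. This reduces to a matrix of \emph{numbers}, with columns $\frac{1}{i-j}$ and $i^r$, whatever $A$ may be (Lemma~\ref{cauchy}). The action of the leftward cups and caps is never computed.
\item The defect in the braid relation intertwines dots and crossings. So it can be tested on a few matrix entries, where it visibly vanishes (Lemma~\ref{braid}).
\item To leading order, dots act by scalars and crossings between different factors act by permutations. So independence of upward diagrams is polynomial interpolation.
\end{itemize}

Several ingredients are borrowed. The plan of combining highest and lowest weight categories with generic central parameters is that of \cite{Web16,BSW23,BSW21}. Products of level one categories occur in \cite[Lem.~10.2]{BSW21}, where the action comes from the comultiplication. Our formula for the upward crossing is a rescaling of the one in \cite[Th.~4.3]{BSW21}, which belongs to the theory of intertwining operators \cite{Lus89}. The presentation by an inversion relation is due to Brundan \cite{Bru18} and Savage \cite{Sav19}, after Rouquier \cite{Rou08}. The spanning argument and the reduction to upward strings (Lemmas~\ref{span} and~\ref{reduce}) are the standard ones. What is new is the direct construction of the action in Section~\ref{sec:fock} and the use of its leading terms. A different route to basis theorems, by rewriting, has been developed for categories of affine Brauer type in \cite{BS26}; that work does not treat $\Heis{k}$.

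We use no result of \cite{BSW21}, and no basis theorem for any Heisenberg category or affine wreath product algebra. The facts about $\Heis{k}$ that we quote are the relations and the symmetry in Proposition~\ref{facts}, and the level one action in Lemma~\ref{fock}. All of these are also inputs to the original proof.

\section{The Frobenius Heisenberg category}

Our conventions for monoidal supercategories are those of \cite{BE17}. In particular, $f\otimes g=(f\otimes 1)(1\otimes g)=(-1)^{\bar f\bar g}(1\otimes g)(f\otimes 1)$, where juxtaposition of morphisms denotes composition and a bar denotes parity. Strings are numbered from right to left.

Let $A$ be a finite-dimensional superalgebra with an even trace $\tr\colon A\to\kk$ such that the form $\tr(ab)$ is nondegenerate and supersymmetric. A $\Z$-grading on $A$ induces one on $\Heis{k}$, but it has no bearing on whether a given set is a basis, so we ignore it. Fix a homogeneous basis $\B$ of $A$, and define $b^\vee$ by $\tr(b^\vee c)=\delta_{b,c}$ for $b,c\in\B$. Since $a=\sum_b\tr(b^\vee a)b=\sum_b\tr(ab)b^\vee$, the even element $\tau:=\sum_{b\in\B}b\otimes b^\vee$ is fixed by the signed flip and satisfies
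\begin{equation}\label{tau}
\tau(1\otimes a)=(a\otimes 1)\tau,\qquad \tau(a\otimes 1)=(1\otimes a)\tau\qquad(a\in A).
\end{equation}
Let $Z(A)$ be the supercenter and $C(A)=A/[A,A]$ the cocenter, where the bracket is the supercommutator. The identity $\tr(z[a,b])=\tr([z,a]b)$ shows that $Z(A)=[A,A]^\perp$. Thus the trace form puts $Z(A)$ and $C(A)$ in duality.

\begin{defin}[{\cite[Def.~1.1]{Sav19}}]\label{heis}
The strict monoidal supercategory $\Heis{k}$ has generating objects $\up,\down$ and generating morphisms
\[
x=\diag{\draw[->](0,0)--(0,0.6);\filldraw[fill=white](0,0.28)circle(1.5pt);}\ ,\qquad
a=\diag{\draw[->](0,0)--(0,0.6);\filldraw(0,0.28)circle(1.5pt)node[anchor=west]{$\scriptstyle a$};},\qquad
s=\diag{\draw[->](0,0)--(0.6,0.6);\draw[->](0.6,0)--(0,0.6);}\ ,\qquad
\eta=\diag{\draw[->](0,0.2)--(0,0)arc(180:360:0.25)--(0.5,0.2);}\colon\one\to\down\up,\qquad
\eps=\diag{\draw[->](0,-0.2)--(0,0)arc(180:0:0.25)--(0.5,-0.2);}\colon\up\down\to\one.
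\]
The \emph{tokens} $a\in A$ are required to define a superalgebra homomorphism $A\to\End(\up)$. The \emph{dot} $x$ and the other generators are even. With subscripts indicating positions, the relations are
\begin{gather}
xa=ax,\qquad sa_1=a_2s,\qquad x_2s-sx_1=\tau,\qquad s^2=1,\label{H1}\\
s_1s_2s_1=s_2s_1s_2,\label{H2}\\
(\eps\otimes 1)(1\otimes\eta)=1_\up,\qquad(1\otimes\eps)(\eta\otimes 1)=1_\down,\label{H3}
\end{gather}
and the following \emph{inversion relation}. Put
\begin{equation}\label{t}
t:=(1\otimes1\otimes\eps)(1\otimes s\otimes1)(\eta\otimes1\otimes1),\qquad
\eta_{r,a}:=(1\otimes x^ra)\eta,\qquad
\eps_{r,a}:=\eps(x^ra\otimes1).
\end{equation}
Then the matrix
\begin{align}
\big[\,t\quad\eta_{r,b}\ (0\le r<-k,\ b\in\B)\,\big]&\colon\up\down\oplus\one^{\oplus(-k\dim A)}\to\down\up&&\text{if }k\le0,\label{invneg}\\
\big[\,t\quad\eps_{r,b^\vee}\ (0\le r<k,\ b\in\B)\,\big]^T&\colon\up\down\to\down\up\oplus\one^{\oplus k\dim A}&&\text{if }k\ge0\label{invpos}
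\end{align}
is made invertible in the additive envelope, by adjoining the entries of an inverse.
\end{defin}

By \cite[Th.~1.2]{Sav19}, this is the category studied in \cite{BSW21}. Here are the consequences of the definition that we need.

\begin{prop}[{\cite[Th.~1.2, Th.~1.3, Lem.~2.1, Cor.~2.2]{Sav19}}]\label{facts}
There are an even leftward cup $\eta'\colon\one\to\up\down$ and cap $\eps'\colon\down\up\to\one$ which, with $\eta$ and $\eps$, make $\Heis{k}$ strictly pivotal. Thus dots and tokens make sense on downward strings, and $s$ has rotations $t'\colon\down\up\to\up\down$ and $s^\down\colon\down\down\to\down\down$. Put $\eta'_{r,a}:=(x^ra\otimes1)\eta'$. The following hold.
\begin{enumerate}
\item\label{grass} The \emph{bubbles} $o_r(a):=\eps'\eta_{r,a}$ and $\tilde o_r(a):=\eps\eta'_{r,a}$ can be defined also for $r<0$, as polynomials in those with $r\ge0$, in such a way that
\[
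\OO(u):=\sum_{r\in\Z}\sum_{b\in\B}b\otimes o_r(b^\vee)\,u^{-r-1},\qquad
\tilde\OO(u):=-\sum_{r\in\Z}\sum_{b\in\B}b\otimes\tilde o_r(b^\vee)\,u^{-r-1}
\]
are mutually inverse elements of $(Z(A)\otimes\End(\one))_{\bar0}\Laurent{u^{-1}}$, with leading terms $u^k$ and $u^{-k}$.
\item\label{curl} For $r\ge0$, the curls with $r$ dots are given by
\begin{align}
(1\otimes\eps)(s\otimes x^r)(1\otimes\eta')&=\big[(u-x)^{-1}\tilde\OO(u)u^r\big]_{u^{-1}}\in\End(\up),\label{upcurl}\\
(1\otimes\eps')(s^\down\otimes x^r)(1\otimes\eta)&=\big[(u-x)^{-1}\OO(u)u^r\big]_{u^{-1}}\in\End(\down).\label{downcurl}
\end{align}
Here $[\,\cdot\,]_{u^{-1}}$ is the coefficient of $u^{-1}$, and $a\otimes\theta\in A\otimes\End(\one)$ stands for a token $a$ on the string with $\theta$ to its right.
\item\label{double} Each of $tt'-1$ and $t't-1$ is a linear combination of diagrams consisting of a decorated cap, some bubbles and a decorated cup. For all orientations of the three strings, the braid relation holds modulo diagrams without crossings.
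\item\label{slide} A bubble on one side of a string equals a linear combination of diagrams in which the string carries dots and tokens and all bubbles are on the other side.
\item\label{omega} There is a monoidal isomorphism $\Omega\colon\Heis{k}\to\Heis{-k}^{\mathrm{op}}$ that reflects diagrams in a horizontal line, up to sign. It interchanges $\OO(u)$ and $\tilde\OO(u)$.
\end{enumerate}
\end{prop}

Applying $\tr$ to the first tensor factor, we recover the bubbles from
\begin{equation}\label{recover}
\tr(a\OO(u))=\sum_{r\in\Z}o_r(a)u^{-r-1}.
\end{equation}
In particular, $o_r(a)$ depends only on the class of $a$ in $C(A)$.

\section{Products of Fock categories}\label{sec:fock}

We begin with the action that motivated the definition of $\Heis{-1}$; see \cite{RS17} and \cite[\S1]{Sav19}.

\begin{lem}\label{fock}
There is a module supercategory $\cF_-$ over $\Heis{-1}$ with an object $v$ such that $\End(v)=\kk$ and $\down v=0$, while on $\up v$ the dot is zero and the tokens act faithfully. There is a module supercategory $\cF_+$ over $\Heis{1}$ with the same properties, the roles of $\up$ and $\down$ being exchanged.
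\end{lem}

\begin{proof}
Let $W_n=A^{\otimes n}\rtimes\fS_n$, and let $\cF_-$ be the direct sum over $n\ge0$ of the categories of finite-dimensional right $W_n$-supermodules. Then $\up$ acts by induction and $\down$ by restriction, with the usual adjunction. On $-\otimes_{W_n}W_{n+1}$, tokens act through the last copy of $A$ in $W_{n+1}$, and the dot acts through the Jucys--Murphy element $\sum_{p\le n}\tau_{p,n+1}\,(p\ \,n{+}1)$. On $-\otimes_{W_n}W_{n+2}$, the crossing acts through $(n{+}1\ \,n{+}2)$. The inversion relation is the double coset decomposition $W_{n+1}\cong(W_n\otimes_{W_{n-1}}W_n)\oplus(A\otimes W_n)$. Take $v=W_0$, so that $\up v=A$. Finally, let $\cF_+$ be $\cF_-^{\mathrm{op}}$, with the action pulled back along $\Omega$.
\end{proof}

Fix $l\ge m\ge0$ and put $k=m-l$. We call the elements of $I_-=\{1,\dots,l\}$ and $I_+=\{l+1,\dots,l+m\}$ \emph{colors}, and view them also as scalars. Consider
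\[
\cV:=\cF_-^{\boxtimes l}\boxtimes\cF_+^{\boxtimes m},\qquad\bv:=(v,\dots,v)\in\cV.
\]
Objects of $\cV$ are tuples, and its morphism spaces are tensor products. Let $E_i$ and $F_i$ be the endofunctors given by $\up$ and $\down$ acting on the $i$-th factor. We keep the notation $x,a,s,\eta,\eps,t$ for the morphisms acting in a single color. Functors of different colors commute. For $i\ne j$, we write $\sigma\colon E_iE_j\to E_jE_i$ for the identity. Morphisms of a single color slide through $\sigma$, with the usual sign rule.

Next we introduce parameters. Choose a homogeneous basis $z_1,\dots,z_d$ of $Z(A)$. Let $R$ be the free supercommutative algebra on generators $w_{j,p}$ ($j\in I_+$, $1\le p\le d$), where $w_{j,p}$ has the parity of $z_p$. Define even central elements of $A\otimes R\Laurent{\hbar}$ by
\[
y_i:=i\hbar^{-1}\quad(i\in I_-),\qquad\qquad y_j:=j\hbar^{-1}+\sum_{p=1}^dz_p\otimes w_{j,p}\quad(j\in I_+).
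\]
Let $\cE$ be the strict monoidal supercategory whose objects are formal finite direct sums of superfunctors $\cV\to\cV$, with $\Hom_\cE(G,H):=(\Hom(G,H)\otimes R)\Laurent{\hbar}$. We write $O(\hbar^n)$ for a series involving no power of $\hbar$ below the $n$-th. A power series in $\hbar$ with invertible constant term is invertible.

Put $E:=\bigoplus_iE_i$ and $F:=\bigoplus_iF_i$, summing over all colors. Tokens act diagonally on $E$. Let $\hat\eta\colon\one\to FE$ and $\hat\eps\colon EF\to\one$ be the sums of the cups $\eta$ and of the caps $\eps$ of all colors. Define $\hat x\in\End_\cE(E)$ by
\[
\hat x:=x+y_i\quad\text{on }E_i.
\]
For $i\ne j$, the endomorphism $\hat x_2-\hat x_1=(i-j)\hbar^{-1}+O(1)$ of $E_iE_j$ is invertible, so we may set
\begin{equation}\label{zeta}
\zeta:=\tau(\hat x_2-\hat x_1)^{-1}=\frac{\hbar}{i-j}\,\tau+O(\hbar^2)\in\End_\cE(E_iE_j).
\end{equation}
Define $\hat s\in\End_\cE(EE)$ by giving its restriction to each summand $E_iE_j$:
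\begin{equation}\label{cross}
\hat s:=
\begin{cases}
s&\text{if }i=j,\\
\zeta+\sigma&\text{if }i<j,\\
\zeta+\sigma(1-\zeta^2)&\text{if }i>j.
\end{cases}
\end{equation}

\begin{lem}\label{braid}
The tokens and the morphisms $\hat x,\hat s,\hat\eta,\hat\eps$ satisfy \eqref{H1}--\eqref{H3}.
\end{lem}

\begin{proof}
The relations \eqref{H3} hold one color at a time. Since $y_i$ is even and central, $\hat x$ commutes with tokens, and \eqref{H1} holds on $E_iE_i$. On summands with two different colors, $\zeta$ commutes with dots, and \eqref{tau} gives $\zeta a_1=a_2\zeta$ and $\zeta a_2=a_1\zeta$. Hence $\zeta^2$ commutes with dots and tokens, and we get $\hat sa_1=a_2\hat s$ and $\hat x_2\hat s-\hat s\hat x_1=(\hat x_2-\hat x_1)\zeta=\tau$. Also $\sigma\zeta=-\zeta\sigma$ because $\tau$ is symmetric, so $\hat s^2=\zeta^2+(1-\zeta^2)=1$. This proves \eqref{H1}.

We must show that $\kappa:=\hat s_1\hat s_2\hat s_1-\hat s_2\hat s_1\hat s_2$ is zero. From \eqref{H1} we have $\hat s\hat x_1=\hat x_2\hat s-\tau$ and $\hat s\hat x_2=\hat x_1\hat s+\tau$. If $\gamma$ is either of the two triple products, it follows that
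\[
\gamma\hat x_1=\hat x_3\gamma-\tau_{1,3}-\tau_{2,3}\hat s_1\hat s_2,\qquad
\gamma\hat x_3=\hat x_1\gamma+\tau_{1,3}+\tau_{1,2}\hat s_2\hat s_1.
\]
Using also $\hat s^2=1$, we obtain
\begin{equation}\label{kappa}
\kappa\hat x_1=\hat x_3\kappa,\qquad\kappa\hat x_3=\hat x_1\kappa,\qquad\kappa\hat s_r=-\hat s_{3-r}\kappa\quad(r=1,2).
\end{equation}
On a string of color $i$ we have $\hbar\hat x=i+O(\hbar)$. Compare the lowest powers of $\hbar$ in each matrix entry of the first two identities. As $\kappa$ preserves the multiset of colors, we find that it maps $E_hE_iE_j$ into the single summand $E_jE_iE_h$.

Suppose that $h\le i\le j$. To reverse this word in three steps, each crossing of two different colors must exchange an increasing pair, and so contributes $\sigma$. The entry $E_hE_iE_j\to E_jE_iE_h$ of $\kappa$ is therefore
\begin{align*}
s_1s_2s_1-s_2s_1s_2&\quad\text{if }h=i=j,&
s_1\sigma_2\sigma_1-\sigma_2\sigma_1s_2&\quad\text{if }h=i<j,\\
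\sigma_1\sigma_2s_1-s_2\sigma_1\sigma_2&\quad\text{if }h<i=j,&
\sigma_1\sigma_2\sigma_1-\sigma_2\sigma_1\sigma_2&\quad\text{if }h<i<j.
\end{align*}
All four are zero, so $\kappa$ vanishes on summands labeled by weakly increasing words.

Now suppose that $\kappa$ vanishes on a summand in which strings $r+1$ and $r$ have colors $i<j$. On that summand $\sigma_r=\hat s_r-\zeta_r$, and $\zeta_r$ preserves the summand. Hence $\kappa\sigma_r=-\hat s_{3-r}\kappa-\kappa\zeta_r=0$ there, by \eqref{kappa}. So $\kappa$ also vanishes on the summand with these two colors exchanged. Every word arises from a weakly increasing one by such exchanges.
\end{proof}

\begin{lem}\label{cauchy}
The matrix \eqref{invneg} formed from $\hat x,\hat s,\hat\eta,\hat\eps$ is invertible in $\cE$.
\end{lem}

\begin{proof}
Let $U:=\one^{\oplus\dim A}$. Write $\boldsymbol\eta_i\colon U\to F_iE_i$ for the row $(\eta_{0,b})_{b\in\B}$ and $\boldsymbol\eps_i\colon E_iF_i\to U$ for the column $(\eps_{0,b^\vee})_{b\in\B}$, both taken in color $i$. Substitute \eqref{cross} and \eqref{zeta} into \eqref{t}. The only entries of $\hat t\colon EF\to FE$ that can be nonzero are the following, where $i\ne j$:
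\begin{align*}
E_iF_j\to F_jE_i&:\quad 1+O(\hbar),\\
E_iF_i\to F_iE_i&:\quad t,\\
E_jF_j\to F_iE_i&:\quad\frac{\hbar}{i-j}\,\boldsymbol\eta_i\boldsymbol\eps_j+O(\hbar^2).
\end{align*}
In the first line we used \eqref{H3} and the equality of functors $E_iF_j=F_jE_i$. The entries in that line are invertible, and each is alone in its row and column. So it remains to invert the rest of the matrix,
\[
M\colon\bigoplus_iE_iF_i\oplus U^{\oplus(l-m)}\to\bigoplus_iF_iE_i.
\]
For $0\le r<l-m$, the $r$-th copy of $U$ is mapped by the cups with $r$ dots, that is, by $\hbar^{-r}\big(\sum_ii^r\boldsymbol\eta_i+O(\hbar)\big)$.

We now use the inversion relations of central charge $\mp1$. For $i\in I_-$, identify $F_iE_i$ with $E_iF_i\oplus U$ so that $t$ and $\boldsymbol\eta_i$ are the inclusions. For $j\in I_+$, identify $E_jF_j$ with $F_jE_j\oplus U$ so that $t$ and $\boldsymbol\eps_j$ are the projections. With $G:=\bigoplus_{i\in I_-}E_iF_i\oplus\bigoplus_{j\in I_+}F_jE_j$, we have
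\[
M\colon G\oplus U^{\oplus m}\oplus U^{\oplus(l-m)}\to G\oplus U^{\oplus l}.
\]
The copy of $U$ indexed by $j\in I_+$ is killed by $t$, so its column is divisible by $\hbar$. Divide these $m$ columns by $\hbar$, and multiply the column indexed by $r$ by $\hbar^r$. The result is
\[
\begin{pmatrix}
1_G&*&*\\[2pt]
0&\big(\frac{1}{i-j}1_U\big)_{i\in I_-,\,j\in I_+}&\big(i^r1_U\big)_{i\in I_-,\,0\le r<l-m}
\end{pmatrix}
+O(\hbar).
\]
It thus suffices to show that the $l\times l$ scalar matrix with columns $\big(\frac1{i-j}\big)_i$ and $(i^r)_i$ is invertible. A vector in its kernel gives a rational function $\sum_j\frac{c_j}{u-j}+\sum_rc'_ru^r$ that vanishes at the $l$ points of $I_-$. Its product with $\prod_{j\in I_+}(u-j)$ is a polynomial of degree less than $l$. So the function is zero, and so are all $c_j$ and $c'_r$.
\end{proof}

Together, the two lemmas prove the following.

\begin{theo}\label{action}
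There is a strict monoidal superfunctor $\Psi\colon\Heis{k}\to\cE$ taking $\up,\down$ to $E,F$, tokens to tokens, and $x,s,\eta,\eps$ to $\hat x,\hat s,\hat\eta,\hat\eps$.
\end{theo}

Morphisms of $\cE$ can be evaluated at $\bv$, one coefficient at a time. If $\psi$ vanishes at $\bv$, then so does every $\phi\otimes\psi$. Since $\End(\bv)=\kk$, applying $\Psi$ and evaluating at $\bv$ gives a homomorphism
\[
\chi\colon\End_{\Heis{k}}(\one)\to R\Laurent{\hbar}.
\]
Although we have no formula for $\Psi(\eps')$, the curl relation determines $\chi$ on bubbles. The curl relation is put to a similar use in \cite[Lem.~1.8]{Bru18} and \cite[Lem.~6.2]{BSW21}.

\begin{lem}\label{bubbles}
Let $f(u):=\prod_{i\in I_-}(u-y_i)$ and $g(u):=\prod_{j\in I_+}(u-y_j)$. Then $(\mathrm{id}\otimes\chi)(\OO(u))=g(u)/f(u)$.
\end{lem}

\begin{proof}
Put $h(u):=(\mathrm{id}\otimes\chi)(\OO(u))f(u)$. This series has leading term $u^m$, and its coefficients lie in the commutative ring $(Z(A)\otimes R\Laurent{\hbar})_{\bar0}$. The coefficients of $f$ are scalars in $\kk[\hbar^{-1}]$, and $f(\hat x)$ is zero on $E\bv$ by Lemma~\ref{fock}. For $r\ge0$, the coefficient of $u^{-r-1}$ in $h(u)$ is computed from counterclockwise bubbles carrying $\hat x^rf(\hat x)$ on their right-hand side. It is therefore zero, so $h$ is a monic polynomial of degree $m$.

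For the same reason, the curl in \eqref{downcurl} vanishes at $\bv$ when it carries $f(\hat x)$ in place of $x^r$. The right-hand side of \eqref{downcurl} then shows that $h(\hat x)$ is zero on $F\bv$. As $\hat\eta$ and $\hat\eps$ are diagonal, downward dots and tokens act one color at a time. So for $j\in I_+$, Lemma~\ref{fock} shows that $\hat x$ acts on $F_j\bv$ as the token $y_j$, and then that $h(y_j)=0$. The differences of these $m$ roots are units, whence $h=g$.
\end{proof}

\section{Basis theorem}

Let $\Sym(A)$ be the free supercommutative algebra on the superspace $\bigoplus_{n\ge1}C(A)$, and write $e_n(a)$ for the class of $a\in A$ in the $n$-th summand. For any $k\in\Z$, there is a homomorphism
\[
\beta\colon\Sym(A)\to\End_{\Heis{k}}(\one),\qquad e_n(a)\mapsto(-1)^{n-1}o_{n-k-1}(a).
\]
By Proposition~\ref{facts}\ref{grass}, its image contains all bubbles of both orientations. Each morphism space becomes a right $\Sym(A)$-module via $\phi\cdot\theta:=\phi\otimes\beta(\theta)$.

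Let $X$ and $Y$ be words in $\up$ and $\down$. A string diagram $X\to Y$ determines a \emph{matching}, that is, a bijection from the boundary points where strings enter to those where they leave. An undecorated diagram is \emph{reduced} if it has no closed string, no string crosses itself, and any two strings cross at most once. Choose one reduced diagram for each matching, and mark a point on each of its strings, for instance near the terminus. Let $D_\circ(X,Y)$ be the family of morphisms obtained by placing some $x^rb$ ($r\ge0$, $b\in\B$) at every marked point. The relative heights of the tokens affect only signs.

\begin{theo}\label{basis}
For every $k\in\Z$ and all $X,Y$, the family $D_\circ(X,Y)$ is a basis of $\Hom_{\Heis{k}}(X,Y)$ as a right $\Sym(A)$-module.
\end{theo}

We prove this after three lemmas. The first two follow \cite[Prop.~5]{Kho14} and \cite[Th.~6.4]{BSW23}. Spans and linear independence are understood over $\Sym(A)$.

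\begin{lem}\label{span}
The family $D_\circ(X,Y)$ spans $\Hom_{\Heis{k}}(X,Y)$. Whether it is linearly independent does not depend on the choice of reduced diagrams and marked points.
\end{lem}

\begin{proof}
We show by induction on $c$ that a diagram with $c$ crossings is in the span of the members of $D_\circ(X,Y)$ with at most $c$ crossings. By Proposition~\ref{facts}\ref{slide}, circles without crossings can be moved, innermost first, to the right edge, where they lie in the image of $\beta$. Modulo diagrams with fewer crossings, dots and tokens move freely along strings by \eqref{H1}. Modulo the same diagrams, braid moves are allowed, and any diagram containing an empty curl or bigon is zero, by Proposition~\ref{facts}\ref{curl},\ref{double}.

Now apply the two usual facts about plane curves, as in \cite[\S3.2]{KL10}. Disregarding circles without crossings, a diagram that is not reduced can be changed by isotopy and braid moves into one containing an empty curl or bigon. Two reduced diagrams with the same matching are related by isotopy and braid moves. This completes the induction. It also shows that, up to signs, two choices of $D_\circ(X,Y)$ are related by a matrix that is unitriangular with respect to the number of crossings.
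\end{proof}

\begin{lem}\label{reduce}
Let $k\le0$. If $D_\circ(\up^n,\up^n)$ is linearly independent for all $n\ge0$, then so is every $D_\circ(X,Y)$.
\end{lem}

\begin{proof}
Bending the lower boundary points up on the left is an isomorphism of right $\Sym(A)$-modules that preserves reduced diagrams. So we may assume that $X=\one$. We use induction on the number of pairs of letters in $Y$ with $\up$ to the left of $\down$. If there is no such pair, then either there is no matching, or $Y=\down^n\up^n$ and the hypothesis applies.

Otherwise, write $Y=Y_2\up\down Y_1$, and put $Z=Y_2\down\up Y_1$ and $W=Y_2Y_1$. Below, all crossings and cups are inserted between $Y_2$ and $Y_1$. The two displayed boundary points lie on disjoint strings, on strings that cross, or on the same string. Exchanging the two points swaps the first two cases. By Lemma~\ref{span}, we may therefore take
\[
D_\circ(\one,Y)=P\sqcup t'Q\sqcup\{\eta'_{r,b}\phi\},\qquad
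D_\circ(\one,Z)=tP\sqcup Q\sqcup\{\eta_{r,b}\phi\}.
\]
Here $P$ and $Q$ consist of the diagrams in which the two strings are disjoint, and $r\ge0$, $b\in\B$, $\phi\in D_\circ(\one,W)$. The second family is linearly independent by induction. Let $L_n:=\sum_{r<n,\,b\in\B}\eta_{r,b}\Hom(\one,W)$. By Lemma~\ref{span}, this is the span of the $\eta_{r,b}\phi$ with $r<n$.

Suppose that $p+t'q+\sum_{r,b}\eta'_{r,b}\psi_{r,b}=0$, where $p$, $q$ and $\psi_{r,b}$ are linear combinations of $P$, $Q$ and $D_\circ(\one,W)$, respectively. Since $\tilde\OO(u)$ has leading term $u^{-k}$ and $k\le0$, relation \eqref{upcurl} gives
\begin{equation}\label{lead}
t\eta'_{r,b}\psi_{r,b}\in\eta_{r-k,b}\psi_{r,b}+L_{r-k}.
\end{equation}
Compose our relation with $t$. By \eqref{lead} and Proposition~\ref{facts}\ref{double}, the element $tp+q$ lies in some $L_n$. Hence all coefficients in $p$ and $q$ are zero. If some $\psi_{r,b}$ has a nonzero coefficient, take the largest such $r$. Then \eqref{lead} gives $\sum_b\eta_{r-k,b}\psi_{r,b}\in L_{r-k}$, contradicting the independence of $D_\circ(\one,Z)$.
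\end{proof}

Let $\Sym_m(A)$ be the subalgebra of $\Sym(A)$ generated by the $e_n(a)$ with $n\le m$.

\begin{lem}\label{generic}
In the setting of Section~\ref{sec:fock}, the map $\chi\beta$ is injective on $\Sym_m(A)$.
\end{lem}

\begin{proof}
Choose homogeneous $a_1,\dots,a_d\in A$ with $\tr(a_pz_q)=\delta_{p,q}$. Their classes are a basis of $C(A)$, so the $e_n(a_p)$ with $1\le n\le m$ freely generate $\Sym_m(A)$. By \eqref{recover} and Lemma~\ref{bubbles},
\[
\xi_{n,p}:=\chi\beta(e_n(a_p))=(-1)^{n-1}\big[\tr(a_pg(u))/f(u)\big]_{u^{k-n}}.
\]
View these as polynomials in the $w_{j,p}$ over the field $K=\kk(\hbar)$. The linear part of $\tr(a_pg(u))$ is $-\sum_{j\in I_+}w_{j,p}\,g_j(u)$, where $g_j(u):=\prod_{j'\in I_+\setminus\{j\}}(u-j'\hbar^{-1})$. By Lagrange interpolation, the $g_j$ are a basis for the polynomials in $K[u]$ of degree less than $m$. On that space the map $h\mapsto\big([h/f]_{u^{k-n}}\big)_{1\le n\le m}$ is bijective, since $u^{m-n}/f(u)$ has leading term $u^{k-n}$. Hence the linear parts of the $\xi_{n,p}$ are linearly independent over $K$.

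It follows that the $\xi_{n,p}$ satisfy no nonzero supercommutative polynomial. Indeed, after translating its variables by the constant terms of the $\xi_{n,p}$, the lowest degree part of such a polynomial would vanish on these independent linear forms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{basis}]
In view of Lemma~\ref{span}, only linear independence is at issue. The isomorphism $\Omega$ takes decorated reduced diagrams to decorated reduced diagrams, up to sign. It takes $\OO(u)$ to $\OO(u)^{-1}$, so it sends $\beta(e_n(a))$ to $-\beta(e_n(a))$ plus a polynomial in the $\beta(e_{n'}(a'))$ with $n'<n$. Thus $\Omega\beta=\beta\omega$ for an automorphism $\omega$ of $\Sym(A)$, and we may assume that $k\le0$. By Lemma~\ref{reduce}, we may also assume that $X=Y=\up^n$.

Suppose then that there is a nontrivial relation
\begin{equation}\label{relation}
\sum_{\alpha\in\N^n}\ \sum_{\bb\in\B^{\otimes n}}\ \sum_{\pi\in\fS_n}x_1^{\alpha_1}\dotsm x_n^{\alpha_n}\,\bb\,\pi\cdot\theta_{\alpha,\bb,\pi}=0,\qquad\theta_{\alpha,\bb,\pi}\in\Sym(A).
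\end{equation}
Let $N$ exceed all the exponents that occur. Choose $m$ so large that every $\theta_{\alpha,\bb,\pi}$ lies in $\Sym_m(A)$ and $l:=m-k\ge nN$. By Lemma~\ref{generic}, the Laurent series $\hbar^{-|\alpha|}\chi\beta(\theta_{\alpha,\bb,\pi})$ are not all zero. Let $\hbar^\nu$ be the lowest power occurring in any of them, and let $\rho_{\alpha,\bb,\pi}\in R$ be their coefficients of $\hbar^\nu$.

For a sequence $\bi$ of $n$ distinct colors in $I_-$, write $E_\bi:=E_{i_n}\dotsm E_{i_1}$. On such summands we have $\hat s_r=\sigma_r+O(\hbar)$ and $\hbar\hat x_r=i_r+O(\hbar)$. So, modulo $\hbar$, the morphism $\Psi(\pi)$ maps $E_\bi$ identically onto $E_{\pi\bi}$, and different permutations lead to different summands. Now fix $\pi$ and such a sequence $\bj$. Apply $\Psi$ to \eqref{relation}, evaluate at $\bv$, and take the coefficient of $\hbar^\nu$ in the entry $E_{\pi^{-1}\bj}\bv\to E_\bj\bv$. This gives
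\[
\sum_{\alpha,\bb}j_1^{\alpha_1}\dotsm j_n^{\alpha_n}\ \bb\otimes\rho_{\alpha,\bb,\pi}=0\qquad\text{in }\End(E_\bj\bv)\otimes R.
\]
Since the colors are distinct, $A^{\otimes n}$ acts faithfully on $E_\bj\bv$ by Lemma~\ref{fock}. Hence, for all $\bb$ and $\pi$, the polynomial $\sum_\alpha\rho_{\alpha,\bb,\pi}u_1^{\alpha_1}\dotsm u_n^{\alpha_n}$ vanishes at every such $\bj$. In particular, it vanishes on a product of $n$ disjoint $N$-element subsets of $I_-$. Its degree in each variable is less than $N$, so it is zero. Thus all $\rho_{\alpha,\bb,\pi}$ are zero, contrary to the choice of $\nu$.
\end{proof}

\begin{rem}\label{field}
Characteristic zero served only to make the colors distinct as scalars. Over any field of characteristic different from $2$, one can extend scalars to an infinite field and use any $l+m$ distinct elements in their place. The proof is otherwise unchanged.
\end{rem}

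\end{document}
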